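\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conte*}{Content}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\ri{\mathrm{i}}\def\SU{\mathrm{SU}}\def\SL{\mathrm{SL}}\def\tr{\mathrm{tr}}\def\diag{\mathrm{diag}}
\def\bZ{\mathbb Z}\def\bR{\mathbb R}\def\bC{\mathbb C}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cO{\mathcal O}
\def\D{\mathsf D}\def\E{\mathsf E}\def\sH{\mathsf H}\def\Q{\mathsf Q}\def\Z{\mathsf Z}
\def\M{\mathsf M}\def\N{\mathsf N}\def\C{\mathsf C}
\def\tL{\widetilde\Lambda}\def\ep{\epsilon}

\begin{document}

\title[Type (ii) compactified Ruijsenaars--Schneider systems]{Quantization and global geometry of the type (ii)\\ compactified Ruijsenaars--Schneider systems}
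\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compactified trigonometric Ruijsenaars--Schneider systems of Feh\'er and Kluck come in two types. Those of type (i) are toric, and their quantum versions have been solved. Those of type (ii) have spherical singularities, and their quantization has remained open. We construct and solve the quantum type (ii) systems for every particle number, every admissible coupling that is a rational multiple of $\pi$, and every compatible level. The Hamiltonians are commuting difference operators on the lattice points of the momentum polytope. Their joint spectrum is simple and is given exactly by the same lattice points, including those under the singular fibers. The eigenfunctions are explicit finite sums. They form a symmetric unitary matrix that implements Ruijsenaars duality and extends to a projective representation of $\SL(2,\bZ)$. We also identify every type (ii) phase space with a moduli space of stable pairs on an elliptic curve. In the first type (ii) interval, this is the blow-up of $\bC P^{n-1}$ along an elliptic normal curve.
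\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The trigonometric Ruijsenaars--Schneider system \cite{RS} has real forms with compact phase space. The first one was found by Ruijsenaars \cite{R95}. Its quantum version has finitely many states, and was solved in \cite{R90} for two particles and by van Diejen and Vinet \cite{vDV} in general. Feh\'er and Kluck \cite{FK} then discovered that it belongs to a much larger family, most of whose members are not toric. This paper is about the quantum mechanics and the global geometry of the non-toric members.

We begin by recalling the classical systems. Put $\mu_0(y):=\diag(e^{2\ri y},\dots,e^{2\ri y},e^{-2(n-1)\ri y})$, and call $0<y<\pi$ \emph{admissible} if $e^{2\ri \ell y}\neq1$ for $\ell=1,\dots,n$. For such $y$,
\[
P(\mu_0(y)):=\{(A,B)\in\SU(n)^2\mid ABA^{-1}B^{-1}=\mu_0(y)\}/\SU(n)_{\mu_0(y)}
\]
is a compact connected symplectic manifold of dimension $2(n-1)$. Let $e_r$ denote the $r$-th elementary symmetric function of the eigenvalues of a matrix. The functions $e_r(A)$ are the commuting Hamiltonians, and the eigenvalues of $B$ are the particle positions. Exchanging the roles of $A$ and $B$ gives an isomorphic system. Define the integer $k$ by
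\be\label{k}
k\pi/n<y<(k+1)\pi/n .
\ee
The half-angles $\xi_j=\xi_{j+n}$ between consecutive eigenvalues of $B$, or of $A$, fill the polytope
\be\label{Ay}
\cA_y=\Bigl\{\xi\ \Big|\ \textstyle\sum_{j=1}^n\xi_j=\pi,\quad \xi_j+\dots+\xi_{j+k-1}\le y\le \xi_j+\dots+\xi_{j+k}\ \ \forall j\Bigr\}.
\ee
The parameter $y$ is of \emph{type (i)} if all $\xi_j$ are positive on $\cA_y$. Then $\cA_y$ is a simplex and the phase space is $\bC P^{n-1}$. Otherwise $y$ is of \emph{type (ii)}, and the particles can collide. Type (ii) requires $n\ge4$ and $1\le k\le n-2$, and \emph{we assume these inequalities throughout}.

G\"orbe and Halln\"as \cite{GH} quantized the type (i) systems, using Macdonald polynomials as eigenfunctions, and left type (ii) open. Recently Feh\'er and Dullin \cite{FD} proved that the fibers of the type (ii) action maps are smooth isotropic submanifolds, and found spheres among them. They emphasized two open problems: to quantize the type (ii) systems, and to relate their phase spaces to known manifolds. We address both.

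Suppose that $y=\pi h/K$ with positive integers $h,K$, not necessarily coprime. This is the integrality condition for prequantization at level $K$. Set
\[
N:=K+n,\qquad g:=h+k+1,\qquad q^u:=e^{2\pi\ri u/N},\qquad [u]:=\sin(\pi u/N).
\]
Let $\tL$ be the set of integer sequences $x=(x_j)_{j\in\bZ}$ that satisfy
\be\label{lat}
x_{j+n}=x_j+N,\qquad x_{j+k}<x_j+g-\tfrac12<x_{j+k+1}\qquad\forall j,
\ee
and let $\Lambda$ be its quotient by constant sequences. The formula $\xi_j=\pi(x_{j+1}-x_j-1)/K$ identifies $\Lambda$ with $\cA_y\cap\frac{\pi}{K}\bZ^n$. We attach to $x$ the matrix $\delta(x)\in\SU(n)$ with diagonal entries
\[
\delta_j(x):=q^{x_j-\bar x},\qquad \bar x:=(x_1+\dots+x_n)/n .
\]
For $J\subset\bZ/n\bZ$, let $\ep_J$ be its $n$-periodic indicator sequence, and put
\be\label{V}
V_J(x):=\prod_{j\in J,\ l\notin J}\frac{[x_j-x_l+g]}{[x_j-x_l]},\qquad s(J):=(-1)^{c_1+\dots+c_k},\quad c_i:=\#\{j\in J\mid j+i\notin J\}.
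\ee
On $\ell^2(\Lambda)$, the position operator $\E_r$ is multiplication by $e_r(\delta(x))$, and the Hamiltonians are
\be\label{D}
(\D_rf)(x):=\sum_{|J|=r,\ x+\ep_J\in\tL}s(J)\,\bigl|V_J(x)V_J(-x-\ep_J)\bigr|^{1/2}f(x+\ep_J),\qquad r=0,\dots,n .
\ee
In particular $\D_0=\D_n=1$. Our main result solves this system.

\begin{thm}\label{main}
Let $y=\pi h/K$ be admissible.
\begin{enumerate}
\item[(a)] The operators $\D_r$ commute, and $\D_r^\dagger=\D_{n-r}$.
\item[(b)] There is a symmetric unitary matrix $S=(S(x,z))_{x,z\in\Lambda}$ such that
\[
S\E_rS^{-1}=\D_r,\qquad S\D_rS^{-1}=\E_{n-r}.
\]
Thus the joint spectrum is simple, and the column $S(\cdot,z)$ is an eigenfunction of $\D_r$ with eigenvalue $e_r(\delta(z))$. The eigenfunctions are the finite sums of Theorem \ref{eig}.
\item[(c)] The matrix $S$ and the Gaussian \eqref{gauss} generate a projective unitary representation of $\SL(2,\bZ)$.
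\item[(d)] The dimension $|\Lambda|$ is the level $K$ Riemann--Roch number of $P(\mu_0(y))$. As $K\to\infty$, the operators $\D_r$ and $\E_r$ tend to $e_r(A)$ and $e_r(B)$ in the sense of Proposition \ref{limit}.
\end{enumerate}
\end{thm}

In other words, the Bohr--Sommerfeld rule is exact up to the shift $\xi_j\mapsto(K\xi_j+\pi)/N$. Every lattice point of $\cA_y$ carries exactly one state, whether or not the fiber over it is a torus.

For the second result, let $C$ be an elliptic curve and $F$ a vector bundle on it with a non-zero section $\sigma$. The pair $(F,\sigma)$ is \emph{$\tau$-stable} \cite{BD} if all non-zero subsheaves of $F$ have slope less than $\tau$, and all non-zero quotients of $F/\sigma\cO_C$ have slope greater than $\tau$.

\begin{thm}\label{geom}
For every admissible $y$, rational multiple of $\pi$ or not, $P(\mu_0(y))$ is diffeomorphic to the moduli space of $(\pi/y)$-stable pairs of rank $k+1$ on $C$ with a fixed determinant of degree $n$. For $\pi/(n-1)<y<\pi/(n-2)$, this is the blow-up of $\bC P^{n-1}$ along an elliptic normal curve of degree $n$.
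\end{thm}

The operator ordering in \eqref{D} is that of Ruijsenaars \cite{R87}, as in \cite{vDV,GH}, where the signs $s(J)$ also appear. Two new difficulties arise in type (ii). First, a product of Hamiltonians passes through collisions, where the coefficients have poles. Second, $V_J$ vanishes for hops across only one of the two families of walls in \eqref{Ay}, so the restriction of a Macdonald polynomial to $\Lambda$ need not be an eigenfunction. We overcome the first by counting zeros against poles. For the second, we truncate the operators of Noumi and Sano \cite{NS} to obtain one Baxter operator for each family of walls. A Wronskian relation between these two operators determines the spectrum.

Several ingredients have precedents. Building the Fourier transform from Gaussians is Cherednik's idea \cite{Ch}. The link with Chern--Simons theory goes back to Gorsky and Nekrasov \cite{GN}. For $k=0$, Kirillov \cite{Ki} expressed the modular $S$-matrix of the punctured torus through Macdonald polynomials. These works lead one to expect a modular group action, but our proof uses neither Hecke algebras nor tensor categories. The Fourier--Mukai transform used for Theorem \ref{geom} was applied to Calogero--Moser phase spaces in \cite{GNR} and to pairs in \cite{HT}.

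\begin{conte*}
Section \ref{S2} collects the classical formulas and the operator identities that we need. Section \ref{S3} proves part (a) of Theorem \ref{main}. Section \ref{S4} is the core of the paper and proves parts (b) and (c). Part (d) and Theorem \ref{geom} are proved in Section \ref{S5}. Section \ref{S6} illustrates the results for $n=4$, and Section \ref{S7} lists some remaining questions.
\end{conte*}

\section{Background material}\label{S2}

\subsection{The classical Hamiltonians}

Each conjugacy class of $\SU(n)$ contains exactly one matrix $\diag(\delta_1,\dots,\delta_n)$ of the form
\be\label{alcove}
\delta_1=e^{\frac{2\ri}{n}\sum_{j=1}^n j\xi_j},\qquad \delta_{j+1}=e^{2\ri\xi_j}\delta_j,\qquad \xi_j\ge0,\quad \xi_1+\dots+\xi_n=\pi .
\ee
Our $\delta(x)$ is this matrix for $\xi_j=\pi(x_{j+1}-x_j)/N$. Hence a non-decreasing sequence $x$ with $x_{j+n}=x_j+N$ is determined, up to a constant, by the conjugacy class of $\delta(x)$.

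Over the interior of $\cA_y$ the phase space has coordinates $(\xi,\theta)$ with $\theta\in(\bR/2\pi\bZ)^{n-1}$ and $\{\theta_i,\xi_j\}=\delta_{ij}$ for $i,j<n$; see \cite[Theorem 6]{FK} and \cite[Appendix A]{FD}. Choose $\varphi_j$ with $\varphi_{j+1}-\varphi_j=\xi_j$, and put $p_j:=\theta_{j-1}-\theta_j$, where $\theta_0=\theta_n=0$. Then $B$ is conjugate to \eqref{alcove}, and $A$ is conjugate to a matrix with entries
\[
\frac{(e^{\ri y}-e^{-\ri y})\,v_jv'_l\,e^{\ri p_l}}{e^{\ri y}\delta_j/\delta_l-e^{-\ri y}},\qquad\text{where}\quad v_jv'_j=(-1)^k\prod_{l\ne j}\Bigl|1-\frac{\sin^2y}{\sin^2(\varphi_j-\varphi_l)}\Bigr|^{1/2}.
\]
By Cauchy's formula, each pair $j<l$ in a principal minor contributes the further factor $\bigl(1-\sin^2y/\sin^2(\varphi_j-\varphi_l)\bigr)^{-1}$. It has the sign of $\sin(\varphi_l-\varphi_j-y)\sin(\varphi_{j+n}-\varphi_l-y)$. By \eqref{Ay}, the first sine is negative precisely if $l-j\le k$, and the second precisely if $j+n-l\le k$. Therefore
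\be\label{class}
e_r(A)=\sum_{|J|=r}s(J)\,e^{\ri\sum_{j\in J}p_j}\prod_{j\in J,\ l\notin J}\Bigl|1-\frac{\sin^2y}{\sin^2(\varphi_j-\varphi_l)}\Bigr|^{1/2}.
\ee
Formula \eqref{D} is the canonical quantization of \eqref{class}.

\subsection{Three identities for difference operators}

In this subsection $x\in\bC^n$, and $N$, $g$ are generic. Write $(T^\nu f)(x)=f(x+\nu)$ and $|\nu|=\nu_1+\dots+\nu_n$. The Macdonald--Ruijsenaars operators $\cD_r:=\sum_{|J|=r}V_J\,T^{\ep_J}$ satisfy \cite{R87,Ma}
\be\label{I1}
\cD_r\cD_s=\cD_s\cD_r .
\ee
The Noumi--Sano operators are $\mathcal H_s:=\sum_{\nu\ge0,\,|\nu|=s}H_\nu T^\nu$, where
\be\label{H}
H_\nu(x):=\prod_{i<j}\frac{[x_i+\nu_i-x_j-\nu_j]}{[x_i-x_j]}\ \prod_{i,j=1}^n\ \prod_{t=1}^{\nu_i}\frac{[x_i-x_j+g+t-1]}{[x_i-x_j+t]} .
\ee
By \cite[Theorems 1.1 and 1.2]{NS}, they commute with the $\cD_r$ and obey
\be\label{I2}
\sum_{r+s=l}(-1)^r[rg+s]\,\mathcal H_s\cD_r=0,\qquad l\ge1 .
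\ee

The third identity is an operator form of the Pieri rule. Put $\cD(u):=\sum_r(-u)^r\cD_r$, $\mathcal E:=\sum_jq^{x_j}$ and $\mathcal Z:=\sum_jq^{x_j}V_{\{j\}}T^{\ep_j}$. Then
\be\label{I3}
\cD(u)\,(\mathcal E-u\mathcal Z)=(\mathcal E-qu\mathcal Z)\,\cD(u).
\ee
To see this, recall two facts from \cite[Chapter VI]{Ma}. The Macdonald polynomial $P_\lambda$ in the variables $q^{x_j}$ is an eigenfunction of $\cD(u)$ with eigenvalue $\prod_j(1-u\zeta_j)$, where $\zeta_j=q^{\lambda_j+g(n+1-2j)/2}$. Moreover, $\mathcal EP_\lambda=\sum_j\psi_jP_{\lambda+\ep_j}$ with some constants $\psi_j$. Since $[\cD_1,\mathcal E]=(q-1)\mathcal Z$, we get $\mathcal ZP_\lambda=\sum_j\zeta_j\psi_jP_{\lambda+\ep_j}$. So \eqref{I3} holds on all symmetric polynomials. For generic $x$, these take arbitrary values on any finite set of points $x+\nu$, and hence \eqref{I3} holds coefficient by coefficient.

The coefficient of each shift in \eqref{I1}, \eqref{I2} and \eqref{I3} is an identity of meromorphic functions. It remains valid at our integer values of $N$ and $g$ wherever no denominator vanishes.

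\section{The quantum Hamiltonians}\label{S3}

\subsection{The lattice}\label{S31}

The inequalities in \eqref{lat} say that the $n$-periodic quantities
\[
a_j(x):=x_j+g-1-x_{j+k},\qquad b_j(x):=x_{j+k+1}-x_j-g
\]
are non-negative. Their sums over a period are
\[
m_-:=\textstyle\sum a_j=n(g-1)-kN=nh-kK,\qquad m_+:=\sum b_j=(k+1)N-ng=(k+1)K-nh .
\]
Both are positive by \eqref{k}, and $m_++m_-=K$. We also have
\be\label{gap}
a_{j+1}+b_j=x_{j+1}-x_j-1=a_{j-k}+b_{j-k},
\ee
so the elements of $\tL$ are strictly increasing. The set $\tL$ is not empty, as it contains $x_j=j+\lfloor jK/n\rfloor$.

\begin{lem}\label{path}
If $x,x'\in\tL$ and $x_j\le x'_j$ for all $j$, then one can go from $x$ to $x'$ inside $\tL$ by steps of the form $+\ep_j$.
\end{lem}
\begin{proof}
Suppose that $x\neq x'$. Among the indices with $x'_j>x_j$, choose one that minimizes the periodic quantity $\phi_j:=x_j-jN/n$. If $x+\ep_j\notin\tL$, then $b_j(x)=0$ or $a_{j-k}(x)=0$. Put $i:=j+k+1$ in the first case and $i:=j-k$ in the second. Since $x'\in\tL$, we get $x'_i-x_i\ge x'_j-x_j>0$. But $\phi_i-\phi_j=-m_\pm/n<0$, a contradiction. Thus $x+\ep_j\in\tL$, and we continue by induction.
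\end{proof}

Let $\langle u\rangle:=|[u]|$ if the integer $u$ is not divisible by $N$, and $\langle u\rangle:=1$ otherwise. Define the positive weight
\[
\Delta(x):=\prod_{1\le j\ne l\le n}\ \prod_{t=0}^{g-1}\langle x_j-x_l+t\rangle .
\]
We write operators as matrices, $(Yf)(x)=\sum_{x'}Y(x,x')f(x')$.

\begin{lem}\label{gauge}
If $x$ and $x'=x+\ep_J$ lie in $\tL$ and $|J|=r$, then
\be\label{gaugeeq}
\D_r(x,x')=\bigl(\Delta(x)/\Delta(x')\bigr)^{1/2}\,V_J(x)\neq0 .
\ee
Moreover, $\D_r$ is real, its transpose is $\D_{n-r}$, and $(-1)^k\D_1$ has non-negative entries.
\end{lem}
\begin{proof}
Take $j\in J$ and $l\notin J$, and put $d:=x_j-x_l$. Neither $[d]$ nor $[d+1]$ vanishes, as $x$ and $x'$ are strictly increasing. If $[d+g]=0$, then $l\equiv j+k+1$ and $b_j(x)=0$, which gives $b_j(x')=-1$. If $[g-d-1]=0$, then $j\equiv l+k+1$ and $b_l(x')=0$, which gives $b_l(x)=-1$. Both are impossible. The products over $t$ now telescope to $\Delta(x')/\Delta(x)=|V_J(x)/V_J(-x')|$.

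For $j<l<j+n$, the factor $[x_l-x_j-g]/[x_l-x_j]$ of $V_J(x)$ is negative precisely if $l\le j+k$. So $V_J(x)$ has sign $s(J)$, and \eqref{gaugeeq} follows. The remaining claims follow from $V_J(-x)=V_{J^c}(x)$, $c_i(J)=c_i(J^c)$ and $s(\{j\})=(-1)^k$.
\end{proof}

Replacing $y$ by $\pi-y$ gives the parameters $h^*=K-h$, $k^*=n-1-k$ and $g^*=N+1-g$. This exchanges the $a$'s with the $b$'s, up to relabelling, and $m_+$ with $m_-$. It preserves $\tL$ and the absolute values in \eqref{D}. Since $c_i=c_{n-i}$ and $c_1+\dots+c_{n-1}=r(n-r)$, the corresponding Hamiltonians are
\be\label{star}
\D^*_r=(-1)^{r(n-1)}\D_r .
\ee

\subsection{Truncation and commutativity}

Fix $\eta\in\bR^n$ with distinct components. By the \emph{order} of an expression at a lattice point $x$ we mean its order of vanishing in $\varepsilon$ at $x+\varepsilon\eta$. For $j\neq l$ and $t\in\bZ$, the factor $[x_j-x_l+t]$ has order $1$ if it vanishes at $x$, and order $0$ otherwise.

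The next lemma says that two-step paths which leave the lattice do not contribute. This is where admissibility is used.

\begin{lem}\label{trunc}
Suppose that $x$ and $x'=x+\ep_I+\ep_J$ lie in $\tL$, while $w:=x+\ep_I$ does not. Then $V_I(x)V_J(x+\ep_I)$ has positive order at $x$.
\end{lem}
\begin{proof}
Let $\mathcal C:=\{j\in\bZ/n\bZ\mid w_j=w_{j+1}\}$ be the set of collisions. The sequence $w$ is non-decreasing and has no three equal terms. Thus at most $|\mathcal C|$ denominators vanish.

Let $\mathcal V\neq\emptyset$ be the set of those functions $a_j$, $b_j$ that are negative at $w$; their value is then $-1$. If $b_j\in\mathcal V$, then $j\in I$, $j+k+1\notin I$ and $b_j(x)=0$. So the factor $[x_j-x_{j+k+1}+g]$ of $V_I(x)$ vanishes. If $a_j\in\mathcal V$, then $a_j(x')\ge0$ forces $j\in J$ and $j+k\notin J$. So the factor $[w_j-w_{j+k}+g]$ of $V_J(w)$ vanishes. The order is therefore at least $|\mathcal V|-|\mathcal C|$.

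Suppose that $|\mathcal V|\le|\mathcal C|$. By \eqref{gap}, each $j\in\mathcal C$ gives an element of $\mathcal V$ in the pair $\{a_{j+1},b_j\}$, and one in the pair $\{a_{j-k},b_{j-k}\}$. Pairs of the second kind are disjoint, so those with $j\in\mathcal C$ cover $\mathcal V$. Consequently, for every $j\in\mathcal C$, one of $i=j+k+1$ and $i=j+k$ lies in $\mathcal C$.

Put $\lambda_j:=x_j-j$, so that $\lambda_{j+n}=\lambda_j+K$. For $j\in\mathcal C$ we have $\lambda_j=\lambda_{j+1}$, and \eqref{gap} gives $b_j(x)=0$, that is, $\lambda_{j+k+1}=\lambda_j+h$. For either value of $i$ it follows that $\lambda_i=\lambda_j+h$. The non-empty set $\{\lambda_j \bmod K\mid j\in\mathcal C\}$ is thus stable under adding $h$. It has at most $n$ elements, so $K$ divides $\ell h$ for some $1\le \ell\le n$. This contradicts admissibility.
\end{proof}

Put $\D(u):=\sum_r(-u)^r\D_r$ and $\rho:=q^{1/n}$. Define $\Z$ by $\Z(x,x+\ep_j):=\delta_j(x)\D_1(x,x+\ep_j)$, with all other entries zero.

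\begin{prop}\label{comm}
The operators $\D_r$ commute, and
\be\label{pieri}
\D(\rho u)\,(\E_1-u\Z)=(\E_1-qu\Z)\,\D(u).
\ee
\end{prop}
\begin{proof}
Fix $x,x'\in\tL$. Evaluate the coefficient of $T^{x'-x}$ in \eqref{I1} or \eqref{I3} at $x+\varepsilon\eta$, and let $\varepsilon\to0$. By Lemma \ref{trunc}, only the terms whose intermediate point lies in $\tL$ survive. Hence both identities hold for the matrices obtained by keeping the entries between points of $\tL$. By \eqref{gaugeeq}, conjugation by $\Delta^{1/2}$ turns these matrices into $\D_r$, $q^{\bar x}\E_1$ and $q^{\bar x}\Z$. Finally, $\D(u)q^{\bar x}=q^{\bar x}\D(\rho u)$ on functions on $\tL$, which gives \eqref{pieri}.
\end{proof}

Together with Lemma \ref{gauge}, this proves Theorem \ref{main}(a). In particular, the $\D_r$ are normal and can be diagonalized simultaneously.

\section{The joint spectrum and the eigenfunctions}\label{S4}

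\subsection{Two Baxter operators}

Define $\sH_s$ by
\[
\sH_s(x,x+\nu):=\bigl(\Delta(x)/\Delta(x+\nu)\bigr)^{1/2}H_\nu(x)\quad\text{if}\quad x+\nu\in\tL,\ \ |\nu|=s,\ \ 0\le\nu_j\le b_j(x)\ \ \forall j,
\]
with all other entries zero. No denominator in \eqref{H} vanishes here, because $x_j+b_j(x)<x_{j+1}$ by \eqref{gap}. We have $\sH_0=1$, and $\sH_s=0$ for $s>m_+$.

\begin{lem}\label{wr}
For all $l\ge1$, we have $\sum_{r+s=l}(-1)^r[rg+s]\,\sH_s\D_r=0$.
\end{lem}
\begin{proof}
Fix $x,x'\in\tL$ with $|x'-x|=l$, and write $b_j=b_j(x)$. For a set $J$, put $w:=x'-\ep_J$ and $\nu:=w-x$. Call $J$ \emph{good} if $w\in\tL$ and $0\le\nu_j\le b_j$ for all $j$. Up to a common weight factor, the $(x,x')$ entry in question is the sum of
\[
(-1)^{|J|}\bigl[|J|g+|\nu|\bigr]\,H_\nu(x)V_J(x+\nu)
\]
over the good sets. There are none unless $0\le x'_j-x_j\le b_j+1$ for all $j$, so we assume this. By \eqref{I2}, the same sum over all $J$ with $\nu\ge0$ vanishes at $x+\varepsilon\eta$. It is therefore enough to show that $H_\nu(x)V_J(x+\nu)$ has positive order unless $J$ is good.

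The denominators of $V_J(w)$ cancel against factors $[w_i-w_j]$ of $H_\nu(x)$. The denominators $[t]$ with $i=j$ in \eqref{H} are non-zero, since $t\le m_++1<N$. By \eqref{gap},
\[
w_i\le x_i+b_i+1\le x_{i+1}.
\]
So exactly one further denominator vanishes for each $i$ in the set $\mathcal P:=\{i\mid w_i=x_{i+1}\}$, and $\mathcal P$ is contained in $\mathcal B:=\{i\mid\nu_i=b_i+1\}$. For each $i\in\mathcal B$, the numerator in \eqref{H} with $j\equiv i+k+1$ and $t=\nu_i$ vanishes. For each $j$ in $\mathcal W:=\{j\mid a_j(w)<0\}$, a numerator of $V_J(w)$ vanishes, as in Lemma \ref{trunc}. The order is thus at least $|\mathcal W|+|\mathcal B|-|\mathcal P|$.

If the order is not positive, then $\mathcal W=\emptyset$ and $\mathcal B=\mathcal P$. Suppose that $i\in\mathcal P$. From $a_{i-k}(w)\ge0$ we get $w_{i-k}\ge x_{i+1}-g+1$, which means that $\nu_{i-k}\ge b_{i-k}+1$. So equality holds, $i-k\in\mathcal B=\mathcal P$, and $w_i-w_{i-k}=g-1$. Repeating this $n$ times gives $kN=n(g-1)$, contrary to $m_->0$. Hence $\mathcal B=\emptyset$. Then $b_j(w)\ge b_j-\nu_j\ge0$ for all $j$, and $J$ is good.
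\end{proof}

Define the \emph{Baxter operators}
\be\label{Q}
\Q_+(u):=\sum_{s=0}^{m_+}\bigl(q^{(1-g)/2}u\bigr)^s\,\sH_s,\qquad \Q_-(u):=\Q_+^*\bigl((-1)^{n-1}q^{-g}u\bigr),
\ee
where $\Q_+^*$ is the operator $\Q_+$ for the parameter $\pi-y$. Their degrees in $u$ are at most $m_+$ and $m_-$.

\begin{prop}\label{baxter}
The coefficients of $\Q_\pm(u)$ are polynomials in the $\D_r$, and there is an operator $\C$ such that
\be\label{QQ}
\Q_+(u)\,\Q_-(u)\,\D(u)=1-u^N\C .
\ee
\end{prop}
\begin{proof}
Since $[s]\ne0$ for $1\le s\le K$, Lemma \ref{wr} expresses the $\sH_s$ recursively as polynomials in the $\D_r$. By \eqref{star}, the same holds for the starred operators. In generating form, Lemma \ref{wr} for $y$ and for $\pi-y$ reads
\[
\Q_+(u)\D(u)=\Q_+(q^{-1}u)\D(q^{-g}u),\qquad \Q_-(u)\D(u)=\Q_-(qu)\D(q^{1-g}u).
\]
Therefore
\[
\Q_+(qu)\Q_-(qu)\D(qu)=\Q_+(u)\Q_-(qu)\D(q^{1-g}u)=\Q_+(u)\Q_-(u)\D(u).
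\]
The left-hand side of \eqref{QQ} is thus a polynomial in $u^N$. Its constant term is $1$, and its degree in $u$ is at most $m_++m_-+n=N$.
\end{proof}

Let $\Omega\supset\Lambda$ be the set of all strictly increasing integer sequences with $z_{j+n}=z_j+N$, modulo constants. On a joint eigenspace, $\D(u)$ acts as $\prod_j(1-u\zeta_j)$ with $\prod_j\zeta_j=1$. By \eqref{QQ}, the $\zeta_j$ are \emph{distinct} $N$-th roots of one number. Hence $\diag(\zeta_1,\dots,\zeta_n)$ is conjugate to $\delta(z)$ for a unique $z\in\Omega$. We obtain orthogonal projections $\Pi_z$, some possibly zero, with
\be\label{Pi}
\sum_{z\in\Omega}\Pi_z=1,\qquad \D(u)\Pi_z=\chi_z(u)\Pi_z,\qquad \chi_z(u):=\prod_{j=1}^n(1-u\delta_j(z)).
\ee
It remains to show that $\Pi_z$ has rank one for $z\in\Lambda$ and vanishes otherwise.

\subsection{Self-duality}

We shall repeatedly use that
\be\label{step}
\delta_j(z+\ep_j)=q\rho^{-1}\delta_j(z),\qquad \delta_l(z+\ep_j)=\rho^{-1}\delta_l(z)\quad(l\ne j).
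\ee

\begin{lem}\label{select}
We have $\Pi_w\E_1\Pi_z=\Pi_w\Z\Pi_z=0$ unless $w=z+\ep_j$ for some $j$. In that case, $\Pi_w\Z\Pi_z=\delta_j(z)\,\Pi_w\E_1\Pi_z$.
\end{lem}
\begin{proof}
Put $X:=\Pi_w\E_1\Pi_z$ and $Y:=\Pi_w\Z\Pi_z$. By \eqref{pieri},
\[
\chi_w(\rho u)(X-uY)=\chi_z(u)(X-quY).
\]
The terms linear in $u$ show that $Y=cX$ for a scalar $c$. If $X\ne0$, then $\chi_w(\rho u)(1-cu)=\chi_z(u)(1-qcu)$. Here $c\neq0$, since otherwise the leading coefficients would give $q=1$. Setting $u=1/c$ shows that $c=\delta_j(z)$ for some $j$. Then $\chi_w=\chi_{z+\ep_j}$ by \eqref{step}. As $z+\ep_j$ is non-decreasing, this implies $w=z+\ep_j$.
\end{proof}

Introduce the Gaussian on $\Omega$ and two unitary operators,
\be\label{gauss}
\gamma(z):=q^{\frac12\sum_{j=1}^n(z_j-\bar z)^2},\qquad (\Gamma f)(x):=\gamma(x)f(x),\qquad \check\Gamma:=\sum_{z\in\Omega}\gamma(z)\Pi_z .
\ee
Our candidate for the matrix of eigenfunctions is
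\[
S:=\Gamma\,\check\Gamma\,\Gamma .
\]

\begin{lem}\label{first}
The matrix $S$ is symmetric and unitary. The linear anti-automorphism $\Phi(Y):=SY^{T}S^{-1}$ exchanges $\E_1$ and $\D_1$.
\end{lem}
\begin{proof}
Put $\tilde z_j:=-z_{n+1-j}$. Then $\delta(\tilde z)$ is conjugate to $\delta(z)^{-1}$, and $\gamma(\tilde z)=\gamma(z)$. The $\D_r$ are real, so $\Pi_z^T=\overline{\Pi_z}=\Pi_{\tilde z}$. Thus $\check\Gamma$ and $S$ are symmetric.

We have $\gamma(z+\ep_j)=\kappa\,\delta_j(z)\gamma(z)$ with $\kappa:=q^{(n-1)/2n}$. The definition of $\Z$ gives $\Gamma^{-1}\D_1\Gamma=\kappa\Z$, and Lemma \ref{select} gives $\check\Gamma\E_1\check\Gamma^{-1}=\kappa\Z$. Hence $S\E_1=\D_1S$. Transposing yields $\E_1S=S\D_1^T$.
\end{proof}

This settles the case $r=1$. It is not yet enough, because $e_1(\delta(x))$ need not separate the points of $\Lambda$. We shall recover a configuration from the sites at which its particles hop. Say that the step $z\to z+\ep_j$ has \emph{label} $\delta_j(z)$.

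\begin{lem}\label{word}
For every $x\in\Lambda$ there is a sequence of $n$ labels that is carried by exactly one path in $\Omega$. This path lies in $\Lambda$, and it starts and ends at $x$.
\end{lem}
\begin{proof}
By Lemma \ref{path}, there is a path in $\tL$ from $x$ to $x+(1,\dots,1)$. It moves each particle once, say in the order $j_1,\dots,j_n$. Its labels are $c_t=\rho^{1-t}\delta_{j_t}(x)$.

Consider any path in $\Omega$ with these labels, starting at $z$ and moving the particles $l_1,\dots,l_n$. Suppose that $l_{t'}=l_t$ for some $t'<t$, and that this particle does not move in between. By \eqref{step}, $c_t=q\rho^{t'-t}c_{t'}$, that is, $\delta_{j_t}(x)=q\,\delta_{j_{t'}}(x)$. But then step $t'$ of the first path moves the particle $j_{t'}$ onto the site still occupied by $j_t$, which is impossible. So the $l_t$ are distinct, and $\delta_{l_t}(z)=\delta_{j_t}(x)$ for all $t$. This implies $z=x$ and $l_t=j_t$.
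\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
Split $\D_1=\sum_c\M_c$ and $\E_1=\sum_c\N_c$ according to labels. Here $\M_c$ keeps the entries $\D_1(x,x+\ep_j)$ with $\delta_j(x)=c$, while
\[
\N_c:=\sum_{z,j\,:\ \delta_j(z)=c}\Pi_{z+\ep_j}\E_1\Pi_z .
\]
The second splitting holds by Lemma \ref{select}. By \eqref{step}, $\rho\,e_1(\delta(z+\ep_j))-e_1(\delta(z))=(q-1)\delta_j(z)$. Therefore
\[
\rho\,\M_c\E_1-\E_1\M_c=(q-1)c\,\M_c,\qquad \rho\,\D_1\N_c-\N_c\D_1=(q-1)c\,\N_c .
\]
Apply $\Phi$ to the first equation. We find that $\Phi(\M_c)$ and $\N_c$ are both eigenvectors of the linear map $Y\mapsto\rho\,\D_1Y-Y\D_1$ with eigenvalue $(q-1)c$. Both families sum to $\E_1$, so
\[
\Phi(\M_c)=\N_c\qquad\forall c .
\]

Fix $x\in\Lambda$, let $|x\rangle$ be its indicator function, and take $c_1,\dots,c_n$ from Lemma \ref{word}. By that lemma and \eqref{gaugeeq}, the product $\M_{c_1}\cdots\M_{c_n}$ is a non-zero multiple of $|x\rangle\langle x|$. By the same lemma, the range of $\N_{c_n}\cdots\N_{c_1}$ lies in that of $\Pi_x$. Since $\Phi$ maps the first product to the second, $S|x\rangle$ lies in the range of $\Pi_x$. The vectors $S|x\rangle$ form an orthonormal basis. Hence
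\[
\Pi_x=S|x\rangle\langle x|S^{-1}\quad(x\in\Lambda),\qquad \Pi_z=0\quad(z\notin\Lambda).
\]
This gives $S\E_rS^{-1}=\D_r$. Transposing gives $S\D_{n-r}S^{-1}=\E_r$, and (b) is proved.

It also gives $S\Gamma=\check\Gamma S$, which is the braid relation $\Gamma\check\Gamma\Gamma=\check\Gamma\Gamma\check\Gamma$. By (b), $S^4$ commutes with all $\E_r$ and with $\D_1$. The $\E_r$ separate the points of $\Lambda$, so $S^4$ is diagonal. It is then scalar by Lemma \ref{path}. Now (c) follows from the presentation $\SL(2,\bZ)=\langle a,b\mid aba=bab,\ (aba)^4=1\rangle$.
\end{proof}

\subsection{A formula for the eigenfunctions}

\begin{thm}\label{eig}
For $z\in\Lambda$, put $\zeta_j:=\delta_j(z)$. Then
\be\label{proj}
\Pi_z=\frac{\prod_{j\ne l}(1-\zeta_l/\zeta_j)}{n\,N^n}\ \sum_{t=0}^{n-1}\bigl(\zeta_1^{-N}\C\bigr)^t\ \prod_{j=1}^n\Q_+(\zeta_j^{-1})\,\Q_-(\zeta_j^{-1}).
\ee
The function $(-1)^k\,\mathrm{Re}\,\tr\,\delta(z)$ attains its maximum on $\Lambda$ at a single point $z^0$. Up to one overall phase,
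\be\label{Sform}
S(x,z)=\frac{\Pi_z(x,z^0)}{\sqrt{\Pi_z(z^0,z^0)}}\qquad\forall x,z\in\Lambda .
\ee
\end{thm}
\begin{proof}
On the range of $\Pi_w$, \eqref{QQ} shows that $\C$ acts by the $n$-th root of unity $\delta_1(w)^N$. It also shows that $\Q_+(u)\Q_-(u)$ acts by the polynomial $(1-\delta_1(w)^Nu^N)/\chi_w(u)$. The sum over $t$ vanishes unless $\delta_1(w)^N=\zeta_1^N$, and then equals $n$. In that case, the polynomial vanishes at $u=\zeta_j^{-1}$ unless $\zeta_j$ is an eigenvalue of $\delta(w)$. So only $w=z$ survives. For $w=z$, the value at $\zeta_j^{-1}$ is $N/\prod_{l\ne j}(1-\zeta_l/\zeta_j)$. This proves \eqref{proj}.

The matrix $(-1)^k\D_1$ is non-negative, and it is irreducible by Lemma \ref{path}. By the Perron--Frobenius theorem, it has a unique eigenvalue of largest real part, which is simple and has a positive eigenvector. Hence $z^0$ is unique, and after multiplying $S$ by a phase we have $S(z^0,z)=S(z,z^0)>0$ for all $z$. Now \eqref{Sform} follows from $\Pi_z(x,x')=S(x,z)\overline{S(x',z)}$.
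\end{proof}

By \eqref{QQ}, $\C$ is $(-1)^{n+1}$ times the product of the top coefficients of $\Q_+$ and $\Q_-$. Each of these has at most one non-zero entry in every row. Thus \eqref{proj} is a sum over chains of interlacing configurations, weighted by the products \eqref{H}. The length of the chains does not grow with $K$. This formula takes the place of the tableau formula for Macdonald polynomials.

\begin{rem}
Replace $[u]$ by $\sin(\pi u/N)\prod_{i\ge1}\bigl(1-2t^{2i}\cos(2\pi u/N)+t^{4i}\bigr)$ with $|t|<1$ real. This function is odd and antiperiodic, with the same real zeros and signs as before, and \eqref{I1} still holds \cite{R87}. The proof of Theorem \ref{main}(a) used nothing else. So \eqref{D} also defines commuting normal \emph{elliptic} Hamiltonians on $\Lambda$. They are real-analytic in $t$, and therefore their joint spectrum is simple outside a discrete set of values of $t$.
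\end{rem}

\section{Relation to the classical phase space}\label{S5}

\subsection{The dimension and the classical limit}

\begin{prop}\label{RR}
The level $K$ Riemann--Roch number of $P(\mu_0(y))$ equals $|\Lambda|$.
\end{prop}
\begin{proof}
Let $\varpi$ be the level $K$ weight of $\SU(n)$ given by the partition $(K^k,m_-)$ of $nh$. Then $\exp(2\pi\ri\varpi/K)$ is conjugate to $\mu_0(y)^{-1}$. By the Verlinde formula \cite{AMW}, the Riemann--Roch number is the trace of multiplication by $\varpi$ in the level $K$ fusion ring. (Passing to the dual weight does not change this trace.)

Represent level $K$ weights by non-decreasing integer sequences with $\lambda_{j+n}=\lambda_j+K$, modulo constants. The Pieri rule of the fusion ring \cite{GW,KS} states that the one-row weight $(m)$ sends $\lambda$ to the sum of all $\lambda'$ with $\lambda_j\le\lambda'_j\le\lambda_{j+1}$ and $|\lambda'-\lambda|=m$. In particular, $(K)$ acts by $\lambda'_j=\lambda_{j+1}$, and $\varpi$ is the product of $(m_-)$ and $k$ copies of $(K)$. So $\lambda$ contributes $1$ to the trace if $\lambda_{j+k}\le\lambda_j+h\le\lambda_{j+k+1}$ for all $j$, and $0$ otherwise. This is condition \eqref{lat} for $x_j=\lambda_j+j$.
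\end{proof}

\begin{prop}\label{limit}
Let $y$ be any admissible value, and let $K\to\infty$ with $\pi h/K\to y$. Put $\hbar:=\pi/N$. The operators $\D_r$, $\E_s$ and $\frac{\ri}{\hbar}[\D_r,\E_s]$ are uniformly bounded. Let $\hat f$ be a fixed non-commutative polynomial in them, and let $f$ be the same polynomial in $e_r(A)$, $e_s(B)$ and $\{e_r(A),e_s(B)\}$. Then $\tr\hat f/|\Lambda|$ converges to the Liouville average of $f$ over $P(\mu_0(y))$.
\end{prop}
\begin{proof}
By Theorem \ref{main}(b), $\|\D_r\|=\|\E_r\|\le\binom nr$. The entries of $[\D_r,\E_s]$ are those of $\D_r$ multiplied by $e_s(\delta(x+\ep_J))-e_s(\delta(x))=O(\hbar)$. At most $\binom nr$ of them are non-zero in each row and column. This proves boundedness.

Put $\xi_j=\hbar(x_{j+1}-x_j)$. The shift by $\ep_j$ changes $\xi$ by $\hbar$ times the frequency vector of $e^{\ri p_j}$ in $\theta$. Compare \eqref{D} with \eqref{class}. Uniformly for $\xi$ in compact subsets of the interior of $\cA_y$, the entries of our three kinds of operators converge to the Fourier coefficients of the corresponding classical functions. Hence $\hat f(x,x)$ converges to the $\theta$-average of $f$ on such subsets. The lattice points become equidistributed in $\cA_y$, and those near the boundary contribute arbitrarily little, by boundedness. Finally, the part of the phase space over $\partial\cA_y$ has measure zero. Indeed, it lies in the zero set of the non-zero real-analytic function $\prod_{j,l}(\delta_j-e^{2\ri y}\delta_l)$ of $B$.
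\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The phase space as a moduli space of pairs}

We now prove Theorem \ref{geom}. Let $o$ be the origin of $C$, and put $\vartheta:=y/\pi$ and $\vartheta':=n\vartheta-k\in(0,1)$. Every coherent sheaf on $C$ is a direct sum of semistable ones, and by its \emph{slopes} we mean the slopes of these summands. Torsion sheaves have slope $\infty$.

\emph{Step 1: parabolic bundles.} We use the Mehta--Seshadri correspondence \cite{MS}, in the form valid for any genus and real weights \cite{Bi}. It identifies $P(\mu_0(y))$, as a smooth manifold, with the moduli space of the following stable parabolic bundles. The bundle $U$ has rank $n$ and determinant $\cO_C(-ko)$. The flag is a hyperplane in the fiber at $o$, or equivalently an exact sequence
\be\label{hecke}
0\to U'\to U\to\cO_o\to0 .
\ee
The weight is $\vartheta$ on the hyperplane and $\vartheta-\vartheta'$ on the quotient. (We normalize the weights to lie in $(\vartheta-1,\vartheta]$.)

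Put $d(W):=\deg W+\vartheta\,\mathrm{rk}\,W$, so that $d(U)=\vartheta'$. Stability means that every proper non-zero subbundle $W\subset U$ has $d(W)<0$ if $W\subset U'$, and $d(W)<\vartheta'$ otherwise. It implies $d(U/W)>0$ and $d(W\cap U')<0$ in both cases, while $d(U)>0>d(U')$. Hence stability implies that
\be\label{slopes}
\text{all slopes of $U'$ are less than $-\vartheta$, and all slopes of $U$ are greater than $-\vartheta$.}
\ee
The converse is immediate. Under \eqref{slopes}, the slopes of $U$ are also at most $0$, since $\deg W\le\deg(W\cap U')+1\le0$ for every non-zero $W\subset U$.

\emph{Step 2: the Fourier--Mukai transform.} There is an autoequivalence $\mathcal F$ of the derived category of $C$, compatible with families, with the following properties \cite{Po}. It maps $\cO_o$ to $\cO_C[1]$. For $r>0$ and $e\ge0$, it maps the semistable bundles of rank $r$ and degree $-e$ bijectively onto the semistable sheaves of rank $e$ and degree $r$. Thus it turns \eqref{hecke} into
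\[
0\to\cO_C\xrightarrow{\ \sigma\ }F\to G\to0,\qquad F:=\mathcal F(U'),\quad G:=\mathcal F(U).
\]
Here $F$ has rank $k+1$ and degree $n$. Condition \eqref{slopes} says that the slopes of $F$ lie in $(0,1/\vartheta)$ and those of $G$ lie in $(1/\vartheta,\infty]$. So $(F,\sigma)$ is $(1/\vartheta)$-stable.

Conversely, let $(F,\sigma)$ be a $(1/\vartheta)$-stable pair of this rank and degree, and put $G:=F/\sigma\cO_C$. We claim that $F$ has only positive slopes. Otherwise it has a summand $F_0$ of degree at most $0$. The quotient of $F_0$ by the image of $\cO_C$ is a quotient of $G$ of degree at most $0$, so it vanishes. Then $F\simeq\cO_C\oplus G$, which contradicts stability. Applying $\mathcal F^{-1}$ therefore gives a sequence \eqref{hecke} of the required kind that satisfies \eqref{slopes}.

The rank and determinant of a sheaf are equivalent to its class in the Grothendieck group, on which $\mathcal F$ acts bijectively. So fixing $\det U$ amounts to fixing $L:=\det F$. Both constructions work in families, and hence the two moduli spaces are isomorphic. This proves the first claim.

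\emph{Step 3: the first type (ii) interval.} Here $k=1$ and $n-2<1/\vartheta<n-1$. Denote the moduli space by $M$; it is smooth and projective. Embed $C$ in $\mathbb P:=\mathbb P(H^0(L)^*)=\mathbb P(\mathrm{Ext}^1(L,\cO_C))$ by $L$. A pair is stable precisely if $\sigma$ has at most one zero, counted with multiplicity, and $F$ has no line subbundle of degree at least $n-1$. There are two cases.

If $\sigma$ has no zero, then $F$ is an extension of $L$ by $\cO_C$. It is stable precisely if its class is non-zero and no $L(-p)$ with $p\in C$ lifts to $F$. Such pairs correspond to the points of $\mathbb P\setminus C$. If $\sigma$ vanishes at $p$, then $F$ is an extension of $L(-p)$ by $\cO_C(p)$, and it is stable precisely if it does not split. These pairs form an irreducible divisor, fibered over $C$ with fibers $\bC P^{n-3}$.

In both cases $h^0(F)=n$, and the map $\sigma\wedge\,\cdot\,:H^0(F)\to H^0(L)$ has a one-dimensional kernel. Its image is a hyperplane, which defines a morphism $M\to\mathbb P$. This morphism sends a pair of the first kind to its extension class, and a pair of the second kind to $p$. It is thus a birational morphism of smooth projective varieties, whose exceptional locus is an irreducible divisor with smooth image $C$. Such a morphism is the blow-up of that image \cite[Theorem 1.1]{ES}. \qed

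\begin{rem}
For $k=1$ we obtain the genus one analogues of Thaddeus' spaces \cite{Th}, and Step 3 is modelled on his description in higher genus. The excluded values $y=\pi/(n-i)$ are the walls at which these spaces change. The moduli spaces of pairs on elliptic curves have been studied in \cite{LN,HT}.
\end{rem}

\section{The examples of lowest dimension}\label{S6}

Take $n=4$ and $\pi/3<y<\pi/2$. By Theorem \ref{geom}, the phase space is the blow-up of $\bC P^3$ along an elliptic quartic curve.

The smallest level is $K=5$, with $h=2$, $N=9$ and $g=4$. The set $\Lambda$ has eight points, namely the vertices of $\cA_y$. Their gaps $x_{j+1}-x_j$ are the cyclic permutations of $(3,2,2,2)$ and $(3,2,3,1)$. The first four are the regular vertices, and the last four lie under the $S^3$ fibers found in \cite{FD}. Put $\alpha:=[1]^2/([2][4])$. In $-\D_1$, a regular vertex hops to a regular one with weight $\alpha$ and to a singular one with weight $\sqrt\alpha$. A singular vertex hops only to a regular one, with weight $\sqrt\alpha$. Using the cyclic symmetry, one finds the eigenvalues $\ri^j t$, where $j=0,\dots,3$ and $t^2=\alpha t+\alpha$. The roots are
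\[
t=\frac{\sin(\pi/9)}{\sin(2\pi/9)}\approx0.5321,\qquad t=-\frac{\sin(\pi/9)}{\sin(4\pi/9)}\approx-0.3473 .
\]
These eight eigenvalues are indeed the values of $\tr\,\delta(z)$ at the regular and the singular vertices, respectively. The states of the singular fibers are therefore needed to complete the spectrum.

Now let $K$ be arbitrary, and take $0\le\ell\le\min(K-2h,3h-K)$. By \eqref{gap}, the points of $\Lambda$ with $z_2-z_1=\ell+1$ satisfy $a_2+b_1=a_4+b_4=\ell$. In this range of $\ell$ the other four inequalities hold automatically, so there are $(\ell+1)^2$ such points. By Theorem \ref{main}, the action variable that vanishes on the $S^3$ fiber has the eigenvalue $\hbar(\ell+1)$ with multiplicity $(\ell+1)^2$. These are the eigenvalues and multiplicities of $\hbar\sqrt{1-\nabla^2}$ on the unit three-sphere. This is a quantum counterpart of the comparison with the geodesic flow on $S^3$ made in \cite[Section 4.4]{FD}.

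\section{Summary and outlook}\label{S7}

We have quantized the type (ii) systems and determined their spectra, eigenfunctions and duality. The two families of walls of $\cA_y$, which obstruct the use of Macdonald polynomials, provide the two Baxter operators in \eqref{QQ}. We have also identified the phase spaces as smooth manifolds.

Some questions remain. The classical limit was proved for normalized traces, and we have not proved convergence of operator norms. Theorem \ref{geom} does not describe the symplectic form in terms of pairs. In view of Proposition \ref{RR} and \cite{Ki}, we expect our representation of $\SL(2,\bZ)$ to be the one on the $\SU(n)$ conformal blocks of the torus with an insertion of $\varpi$ or its dual, but we have not shown this. Finally, it would be interesting to diagonalize the elliptic Hamiltonians on $\Lambda$.

\end{document}
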